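\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dG}{\mathrm{d}_{\mathrm{G}}}
\newcommand{\dH}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\tn}[1]{\left\|#1\right\|_{\mathbb{T}}}
\newcommand{\gaussm}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Flag codes meeting the anticode bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

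\begin{abstract}
For all $2\le m\le v$ and all sufficiently large prime powers $q$ we show that there are $\prod_{i=m+1}^{v}\frac{q^i-1}{q-1}$ full flags in $\F_q^v$, any two of which differ in at least $m$ subspaces. This is best possible, and such codes are the analogs of MDS codes and Steiner systems for flags. As a consequence, the maximum cardinality of a full flag code with minimum Grassmann distance $2$ or $3$ equals Kurz's anticode bound in every dimension, once the field is large enough. We also obtain a family of optimal codes with large Grassmann distance.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Throughout, $q$ is a prime power, $[n]=\frac{q^n-1}{q-1}$, and $[n]!=[1][2]\cdots[n]$. A \emph{full flag} in $\F_q^v$ is a chain of subspaces $W_1<\dots<W_{v-1}$ with $\dim(W_i)=i$. There are $[v]!$ of them. Liebhold, Nebe, and V\'azquez-Castro \cite{LNV} proposed sets of flags as codes for network coding, and measured errors by the \emph{Grassmann distance} $\dG=\sum_i\big(i-\dim(W_i\cap W_i')\big)$. Kurz \cite{Kurz} began the study of $A_q^f(v,d)$, the largest size of a full flag code with minimum Grassmann distance at least $d$. He proved bounds of anticode and Johnson type, found by computer that they are often attained for $q=2$, and asked for general constructions.

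To our knowledge, exact values in unbounded dimension are known only for $d=1$ and for $d$ at or very near the maximum distance $\lfloor v^2/4\rfloor$. The latter codes come from partial spreads, see \cite{ANS1,HLW,Kurz} and, for other types of flags, \cite{ANS2,JC,LYJ}. They contain only about $q^{v/2}$ of the roughly $q^{v(v-1)/2}$ flags. For single-error detection and correction, i.e., $d\in\{2,3\}$, Kurz settled $(v,d)=(3,2),(4,3)$ for all $q$ and $(4,2),(5,3)$ for $q=2$.

Let the \emph{Hamming distance} $\dH$ of two flags be the number of $i$ with $W_i\ne W_i'$, and let $A_q^h(v,m)$ be the largest size of a full flag code with minimum Hamming distance at least $m$. In such a code any $v-m$ subspaces determine the codeword. Conditions of this kind are studied in \cite{ANS3} under the name disjointness. Our main result determines $A_q^h(v,m)$ over large fields.

\begin{Theorem}
\label{thm_main}
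For every $v$ there is a $q_0(v)$ such that $A_q^h(v,m)=[v]!/[m]!$ for all $2\le m\le v$ and all prime powers $q\ge q_0(v)$.
\end{Theorem}

\begin{Corollary}
\label{cor_main}
For $v\ge 3$ and $q\ge q_0(v)$ we have
$$
A_q^f(v,2)=\prod_{i=3}^v\frac{q^i-1}{q-1}\qquad\text{and}\qquad A_q^f(v,3)=\prod_{i=4}^v\frac{q^i-1}{q-1}.
$$
\end{Corollary}

In these codes, every partial flag that omits $m-1$ consecutive dimensions extends to exactly one codeword. So they are Steiner systems of flags. Steiner systems of subspaces are known to exist for fixed $q$ in large admissible dimensions \cite{KSS}. Here the dimension is fixed and $q$ grows.

The proof uses the absorption method from the existence theory of designs \cite{Kee1,GKLO}. Its outline (reserve, absorber, regularity boosting, nibble) is that of Delcourt and Postle \cite{DP2}. We pass from signed solutions to actual ones by adapting Keevash's splitting and elimination steps \cite{Kee3}. There are two obstacles. First, the flag complex is sparse and rigid, so the results for dense partite structures in \cite{Kee2} do not apply. Second, no nonzero multiple of a unit vector lies in the image of our incidence matrix, so the local decoders that bound the coefficients in \cite{Kee3} do not exist. We overcome the first obstacle with trades coming from a reflection subgroup of $S_v$. For the second we prove Proposition~\ref{prop_gen}. Its proof combines averaging over cones, due to Gromov \cite{Gro} (see also \cite{LMM}), random sampling in the spirit of \cite{DK}, and Banaszczyk's Gaussian measures on lattices \cite{Ban}.

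A separate and much shorter argument gives optimal codes of large distance.

\begin{Theorem}
\label{thm_singer}
If $q\ge3$ and $2\le n\le q^2-q+1$, then $A_q^f(2n,n^2-n+1)=[2n]$, and this value is attained by an orbit of a Singer group.
\end{Theorem}

Section~\ref{sec_prelim} contains the upper bound and our tools. In Section~\ref{sec_signed} we solve the underlying linear system over the integers, and in Section~\ref{sec_gen} we show that a sparse set of flags suffices for this. The absorber is built in Section~\ref{sec_abs}, and Theorem~\ref{thm_main} is proved in Section~\ref{sec_proof}. Section~\ref{sec_small} treats Theorem~\ref{thm_singer} and small parameters. Open problems follow in Section~\ref{sec_conclusion}.

\section{Preliminaries and the upper bound}
\label{sec_prelim}

From now on all flags are full. Let $\cF$ be the set of flags in $\F_q^v$ and $G=\operatorname{GL}(v,q)$. For $J\subseteq\{1,\dots,v-1\}$, the \emph{$J$-residue} of a flag consists of all flags that agree with it in every dimension outside $J$. We call $J$ its \emph{type}. The following bound is an instance of the anticode argument in \cite{Kurz}.

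\begin{Proposition}
\label{prop_upper}
We have $A_q^h(v,m)\le[v]!/[m]!$. Moreover, $A_q^f(v,d)=A_q^h(v,d)$ for $d\in\{2,3\}$.
\end{Proposition}
\begin{proof}
The $\{1,\dots,m-1\}$-residues partition $\cF$ into sets of size $[m]!$, each containing at most one codeword. Clearly $\dH\le\dG$. Suppose that $\dH\le2$ and $W_i\neq W_i'$. Then the two flags agree in dimension $i-1$ or $i+1$ (including the trivial dimensions $0$ and $v$), so $\dim(W_i\cap W_i')=i-1$. Hence $\dG=\dH$ in this case.
\end{proof}

Thus Corollary~\ref{cor_main} follows from Theorem~\ref{thm_main}. Some condition on $q$ is necessary: a ball of radius $1$ contains $1+(v-1)q$ flags, so the formula for $A_q^f(v,3)$ fails if $v>q^2+2q+3$.

The case $m=v$ is trivial. Up to the end of Section~\ref{sec_proof} we fix $2\le m<v$ and assume that $q$ is large. Implied constants depend only on $v$. A \emph{residue} without further qualification has a type of size $m-1$. There are $h=\binom{v-1}{m-1}\ge2$ such types, and a code has Hamming distance at least $m$ iff it meets each residue at most once. The residues of the types
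$$
J_k=\{k,\dots,k+m-2\},\qquad 1\le k\le r:=v-m+1,
$$
are called \emph{large}. They have size $\Delta=[m]!$, and $\cL$ denotes the set of all of them. The other residues are \emph{small}. They have size $O(\Delta/q)$, because $\binom{a+1}2+\binom{b+1}2<\binom{a+b+1}2$ for $a,b\ge1$. We have to find a set of flags that meets each large residue exactly once and each small residue at most once.

\begin{Definition}
A \emph{fan} at a flag $z$ is an orbit of the stabilizer $G_z$ on the residues not containing $z$. A \emph{sphere} around a residue $R$ is an orbit $S$ of $G_R$ on $\cF\setminus R$. For such a sphere we put $c(S)=|S|/|R|$.
\end{Definition}

By the Bruhat decomposition there are at most $v!$ spheres around a residue.

\begin{Lemma}
\label{lem_orbit}
Every fan has at least $q$ elements, and every sphere satisfies $c(S)\ge q$. If $S$ is a residue or a sphere and $R'\ne S$ is a residue, then $|S\cap R'|\le|S|/q$.
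\end{Lemma}
\begin{proof}
If $z\notin R$, then one of the subspaces defining $R$ is not a member of $z$. Its $G_z$-orbit is a Schubert cell of positive dimension, so it has at least $q$ elements. If $z$ lies in the sphere $S$ around $R$, then $c(S)=|G_z|/|G_z\cap G_R|$ is the size of a fan.

For the last claim let $R$ be $S$ itself or its center. If $R'=R$, the intersection is empty. Otherwise choose $z\in R\setminus R'$. As $G_z\le G_R$, the fan of $R'$ at $z$ consists of at least $q$ disjoint residues that meet $S$ in equally many flags.
\end{proof}

For a multiset $Z$ of flags, $Z(S)$ is the number of its members in $S$, counted with multiplicity.

\begin{Definition}
A set of residues is \emph{$\theta$-thin} if it contains at most a proportion $\theta$ of every fan. A multiset $Z$ of flags is \emph{$\theta$-thin} if the set of residues meeting $Z$ is $\theta$-thin, $Z(S)\le\theta c(S)$ for all spheres $S$, and $Z(R)\le\theta q$ for all residues $R$.
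\end{Definition}

An event holds \emph{with high probability} (whp) if it fails with probability $q^{-\omega(1)}$. There are only $q^{O(1)}$ residues, fans, and spheres, so we may take union bounds over them. We use the inequalities of McDiarmid and Chernoff, the latter also in the following form. If $\xi_1,\xi_2,\dots$ take values in $[0,b]$, and their conditional expectations given the past always sum to at most $M$, then
\begin{equation}
\label{eq_chernoff}
\Pr\Big(\sum\xi_i\ge2M\Big)\le e^{-M/(3b)}.
\end{equation}
The same bound holds for a sum of independent Poisson variables with weights in $[0,b]$ and total mean at most $M$. We also need the ``nibble with reserves''.

\begin{Theorem}[Delcourt and Postle \cite{DP1}, as stated in {\cite[Section 2]{DP2}}]
\label{thm_nibble}
For $h\ge2$ and $\beta\in(0,1)$ there is an $\alpha\in(0,1)$ such that the following holds for all large $D$. Let an $h$-uniform hypergraph with codegrees at most $D^{1-\beta}$ be the edge-disjoint union of $H_1$ and $H_2$, and let $\cA=V(H_1)\cap V(H_2)$. Suppose that
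\begin{itemize}
\item[(1)] in $H_1$ all degrees are at most $D$, and the vertices of $\cA$ have degree at least $(1-D^{-\beta})D$;
\item[(2)] in $H_2$ every edge has exactly one vertex in $\cA$, the vertices of $\cA$ have degree at least $D^{1-\alpha}$, and all other vertices have degree at most $D$.
\end{itemize}
Then there is a matching that covers $\cA$.
\end{Theorem}

\section{Signed solutions}
\label{sec_signed}

We identify sets and multisets with their characteristic vectors and write $e_R$ for the unit vector of a residue $R$. Define $\partial\colon\RR^\cF\to\RR^\cL$ by $(\partial f)(R)=\sum_{z\in R}f(z)$. Vectors in the image of $\partial$ are called \emph{admissible}. The all-one vector $\mathbf 1$ is admissible, being the image of the constant function $1/\Delta$.

\begin{Lemma}
\label{lem_cone}
For every flag $E$ there is a linear map $\sigma_E\colon\RR^\cL\to\RR^\cF$ with integer matrix such that $\|\sigma_Ee_R\|_1=O(1)$ for all $R$, and $\partial\sigma_EL=L$ for all admissible $L$. Moreover, $\sigma_{gE}\,e_{gR}=g\,\sigma_Ee_R$ for $g\in G$.
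\end{Lemma}
\begin{proof}
We measure distances in the graph in which flags are adjacent if they differ in one subspace. For $J$ of any size, each $J$-residue has a unique flag nearest to $E$, its \emph{gate}. A flag is the gate of its $J$-residue iff it is the gate of its $\{j\}$-residue for all $j\in J$, see \cite[Sections 2.3 and 5.3]{AB}.

For every flag that is the gate of some large residue, select among these residues the one whose type $J_k$ has the least $k$, and call it \emph{pivotal}. Put $\sigma_Ee_R=0$ if $R$ is not pivotal. If $R$ is pivotal with gate $z$, put
$$
\sigma_Ee_R=z-\sum_{R'\in\cL\setminus\{R\},\ z\in R'}\sigma_Ee_{R'}.
$$
The gates of the pivotal $R'$ in this sum are strictly nearer to $E$ than $z$. So the recursion has depth at most $\binom v2$, which gives the norm bound. The construction commutes with $G$. By induction, $\partial\sigma_Ee_R$ and $e_R$ agree on all pivotal residues, for every $R\in\cL$.

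It remains to show that an admissible vector $L=\partial f$ vanishing on the pivotal residues is zero. Otherwise choose $R$ with $L(R)\ne0$ whose gate $z$ is as far from $E$ as possible. Then $z$ is also the gate of a pivotal residue $R'\neq R$. Let $J,J'$ be the two types, and let $Q$ be the $(J\cup J')$-residue of $z$. Its gate is $z$. Hence all residues of type $J$ or $J'$ in $Q$, other than $R$ and $R'$, have more distant gates, and $L$ vanishes on them. This gives $L(R)=\sum_{y\in Q}f(y)=L(R')=0$, a contradiction.
\end{proof}

Let $\kappa(R,z)$ be the average of $|(\sigma_Ee_R)(z)|$ over all $E$. This function is $G$-invariant and satisfies $\sum_z\kappa(R,z)=O(1)$. Since $|\cL|=r|\cF|/\Delta$ and $G$ is transitive on $\cF$, we get
\begin{equation}
\label{eq_kappa}
\sum_{R\in\cL}\kappa(R,z)=O(1/\Delta)\qquad\text{for every } z\in\cF.
\end{equation}

\section{A sparse set of generators}
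\label{sec_gen}

Let $\rho=q^{-\varepsilon}$, where the constant $0<\varepsilon<1/(3h)$ will be chosen in Section~\ref{sec_proof}. We first reserve a set $X$ of residues. Call a flag \emph{free} if none of its $h$ residues is in $X$. Call it \emph{spare} if exactly one of its residues is outside $X$ and this residue is large.

\begin{Lemma}
\label{lem_reserve}
There is a $2\rho$-thin set $X$ of residues with the following properties.
\begin{itemize}
\item[(1)] The proportion of free flags is $(1-\rho)^{h-1}\pm q^{-1/3}$ in each residue outside $X$, and $1-O(\rho)$ in each sphere.
\item[(2)] The proportion of spare flags is $(1+o(1))\rho^{h-1}$ in each large residue outside $X$, is $O(\rho^{h-2})$ in each member of $X$, and is $O(\rho^{h-1})$ in each sphere.
\end{itemize}
\end{Lemma}
\begin{proof}
Put each residue into $X$ independently with probability $\rho$. Thinness holds whp by \eqref{eq_chernoff}. Let $S$ be a sphere or a residue, and in the latter case condition on whether $S\in X$. The decision for another residue $R'$ changes the proportions in $S$ by at most $|S\cap R'|/|S|\le1/q$. These numbers sum to at most $h$, so their squares sum to at most $h/q$. By McDiarmid's inequality the proportions are whp within $q^{-1/3}=o(\rho^h)$ of their means.
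\end{proof}

We fix such a set $X$ and put $X_1=X\cap\cL$. A \emph{leftover} is an admissible $0/1$-vector supported on $X_1$.

\begin{Proposition}
\label{prop_gen}
Let $\lambda=\log^{10}q$. There is a $\lambda\rho$-thin multiset $Z$ of flags, with $Z(R)\le\lambda$ for all residues $R$, such that every leftover equals $\partial(Z^+-Z^-)$ for two submultisets $Z^+,Z^-$ of $Z$.
\end{Proposition}
\begin{proof}
Let $N\le\ZZ^{X_1}$ be the group of admissible integer vectors supported on $X_1$. For each $R\in\cL\setminus X$ choose a spare flag $z_R\in R$, uniformly and independently. Define a linear map $\pi\colon\RR^\cL\to\RR^{X_1}$ by $\pi e_R=e_R$ for $R\in X_1$ and $\pi e_R=e_R-\partial z_R$ otherwise. For a flag $z$ put
\begin{equation}
\label{eq_az}
a_z=\pi\partial z=\partial\Big(z-\sum_{R\in\cL\setminus X,\ z\in R}z_R\Big)\in N,\qquad w(z)=\sum_{R\in X_1}\kappa(R,z).
\end{equation}
Note that $\|a_z\|_1\le r^2$. Let $K=\log^3q$. Independently of the $z_R$, let $\cG$ be a random multiset in which the flags $z$ have independent Poisson multiplicities with means $Kw(z)$. For each member $g$ of $\cG$ take the at most $r+1$ flags in the expression \eqref{eq_az} for $a_g$. Let $Z_0$ be the multiset of all these flags.

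\smallskip
\emph{Step 1: whp $Z_0$ is $O(K\rho)$-thin and $Z_0(R)=O(K)$ for all residues $R$.}
By \eqref{eq_kappa} we have $w(z)=O(1/\Delta)$. If $z$ is free, then $w(z)=O(\rho/\Delta)$, because $\kappa(\cdot,z)$ is constant on the fans at $z$ and $X$ is thin. By Lemma~\ref{lem_reserve}(1), the total weight is therefore $O(1)$ on each residue, $O(\rho)$ on each residue outside $X$, and $O(\rho c(S))$ on each sphere $S$.

By Lemma~\ref{lem_reserve}(2) and \eqref{eq_chernoff}, whp each member of $X$ contains $O(1/\rho)$ of the flags $z_R$, and each sphere $S$ contains $O(c(S))$ of them. A residue $R'\notin X$ contains $z_R$ only if $R=R'$. Each $z_R$ is put into $Z_0$ once for every member of $\cG$ in $R$, which is $O(K\rho)$ times on average. So, given the $z_R$, the means of $Z_0(R')$ and $Z_0(S)$ are $O(K)$ and $O(K\rho c(S))$, for every residue $R'$ and every sphere $S$.

A residue that meets $Z_0$ belongs to $X$ or meets $\cG$. For a fan $\Phi$, the expected number of members of $\cG$ in the residues of $\Phi\setminus X$ is $O(K\rho|\Phi|)$. Now \eqref{eq_chernoff} gives the claim. In particular, $|\cG|\le q^{O(1)}$.

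\smallskip
\emph{Step 2: a sampling property.}
Write $\tn{t}$ for the distance from $t$ to the nearest integer. For $\psi\in[-\frac12,\frac12]^{X_1}$ and $\tau>0$ let $B(\psi,\tau)=\{z\mid\tn{\langle\psi,a_z\rangle}>\tau\}$. We claim that whp all of these sets $B$ satisfy
\begin{equation}
\label{eq_sample}
w(B)\le\cG(B)+\frac{|\operatorname{supp}\psi|}{\log q}.
\end{equation}
For $\psi=0$ the set is empty. Condition on the $z_R$ and fix a support of size $k\ge1$. Then $B$ is determined by the signs of the $O(|\cF|)$ affine functions $\langle\psi,a_z\rangle-j\pm\tau$, where $j\in\ZZ$ and $|j|\le r^2$. Any $n$ affine functions on $\RR^{k+1}$ have at most $(2n+1)^{k+1}$ sign patterns. So all supports of size $k$ together yield only $q^{O(k)}$ sets. If $w(B)\ge k/\log q$, then $\cG(B)<w(B)$ has probability at most $e^{-Kw(B)/8}\le e^{-k\log^2q/8}$. A union bound proves the claim.

We now fix the $z_R$ and $\cG$ so that the conclusions of Steps 1 and 2 hold.

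\smallskip
\emph{Step 3: for $p\in\{1,2\}$ and every $\varphi\in\RR^{X_1}$ there is a $\varphi'\in\RR^{X_1}$ with}
\begin{equation}
\label{eq_dual}
\langle\varphi-\varphi',L\rangle\in\ZZ\quad\text{for all }L\in N,\qquad\|\varphi'\|_p^p\le C\sum_{g\in\cG}\tn{\langle\varphi,a_g\rangle}^p,
\end{equation}
\emph{where $C=O(1)$.}
Let $\eta(z)\in[-\frac12,\frac12]$ be congruent to $\langle\varphi,a_z\rangle$ modulo $1$. For $R\in X_1$ put $\varphi_E(R)=\sum_z(\sigma_Ee_R)(z)\,\eta(z)$. For $L\in N$, Lemma~\ref{lem_cone} gives
$$
\langle\varphi_E,L\rangle=\sum_z(\sigma_EL)(z)\,\eta(z)\equiv\langle\varphi,\pi\partial\sigma_EL\rangle=\langle\varphi,L\rangle\pmod 1.
$$
By H\"older's inequality, $|\varphi_E(R)|^p\le O(1)\sum_z|(\sigma_Ee_R)(z)|\,|\eta(z)|^p$. Sum over $R\in X_1$, choose $E$ for which the sum is at most its average, and reduce the entries of $\varphi_E$ modulo $1$. We obtain $\varphi'\in[-\frac12,\frac12]^{X_1}$ with the first property in \eqref{eq_dual} and with
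\begin{equation}
\label{eq_full}
\|\varphi'\|_p^p\le O(1)\sum_zw(z)|\eta(z)|^p.
\end{equation}
As $a_z\in N$, we have $\tn{\langle\varphi',a_z\rangle}=|\eta(z)|$. For $\tau>0$, let $\psi$ keep the entries of $\varphi'$ of absolute value greater than $\tau/(4r^2)$ and be zero elsewhere. Then $\{|\eta|>\tau\}\subseteq B(\psi,3\tau/4)\subseteq\{|\eta|>\tau/2\}$. So \eqref{eq_sample} yields
$$
w\big(\{|\eta|>\tau\}\big)\le\cG\big(\{|\eta|>\tau/2\}\big)+\frac{\#\{R\mid|\varphi'(R)|>\tau/(4r^2)\}}{\log q}.
$$
Multiplying by $p\tau^{p-1}$ and integrating over $\tau>0$ gives
$$
\sum_zw(z)|\eta(z)|^p\le2^p\sum_{g\in\cG}|\eta(g)|^p+\frac{(4r^2)^p}{\log q}\|\varphi'\|_p^p.
$$
Together with \eqref{eq_full} this proves \eqref{eq_dual} for large $q$.

\smallskip
\emph{Step 4: an integer solution and a bounded real solution.}
Let $L$ be a leftover, and let $M$ be the matrix with columns $a_g$, $g\in\cG$. As $\|L\|_\infty\le1$, the case $p=1$ of \eqref{eq_dual} shows that
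$$
\tn{\langle\varphi,L\rangle}\le C\sum_{g\in\cG}\tn{\langle\varphi,a_g\rangle}\qquad\text{for all }\varphi.
$$
Thus every character of $\ZZ^{X_1}$ that is trivial on all $a_g$ is trivial on $L$. Hence $L=My_0$ for an integer vector $y_0$. Scaling $\varphi$ towards zero gives $|\langle\varphi,L\rangle|\le C\sum_g|\langle\varphi,a_g\rangle|$. By the separation theorem for convex sets, $L=My_1$ for a real vector $y_1$ with $\|y_1\|_\infty\le C$.

\smallskip
\emph{Step 5: a bounded integer solution.}
Let $V=\ker M$. The lattice $\Gamma=V\cap\ZZ^\cG$ spans $V$, and its dual $\Gamma^*$ is the orthogonal projection of $\ZZ^\cG$ to $V$. Write $\gamma\in\Gamma^*$ as $u-M^\top\varphi$ with $u$ integral. Then $\sum_g\tn{\langle\varphi,a_g\rangle}^2\le\|\gamma\|_2^2$. Take $\varphi'$ from \eqref{eq_dual} with $p=2$. The vector
$$
u'=u-M^\top(\varphi-\varphi')=\gamma+M^\top\varphi'
$$
is integral and projects to $\gamma$. The absolute column sums of $M$ are $O(1)$ and its absolute row sums are $O(K)$, so its operator norm is $O(\sqrt K)$. Hence $\|u'\|_2\le K\|\gamma\|_2$. Different $\gamma$ give different $u'$. With $s=K\log q$ we conclude that
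$$
\sum_{\gamma\in\Gamma^*\setminus\{0\}}e^{-\pi s^2\|\gamma\|_2^2}\le\Big(\sum_{j\in\ZZ}e^{-\pi j^2\log^2q}\Big)^{|\cG|}-1\le\frac12.
$$
Here and in the rest of this step, $\pi$ is the usual constant. By Poisson summation, any two values of the function $\Theta(x)=\sum_{y\in x+\Gamma}e^{-\pi\|y\|_2^2/s^2}$ on $V$ have ratio at most $3$.

Let $x=y_0-y_1\in V$, and choose $y\in x+\Gamma$ with probability proportional to $e^{-\pi\|y\|_2^2/s^2}$. For $b\in V$ with $\|b\|_2\le1$, completing the square gives
$$
\mathbb E\,e^{2\pi\langle y,b\rangle/s}=e^{\pi\|b\|_2^2}\,\frac{\Theta(x-sb)}{\Theta(x)}\le3e^\pi.
$$
Apply this to the projections of the unit vectors and their negatives. By Markov's inequality, whp $\|y\|_\infty\le s\log^2q=\log^6q$. Then $y+y_1\in y_0+\Gamma$ is an integer vector with $M(y+y_1)=L$ and entries of absolute value at most $2\log^6q$. By \eqref{eq_az} and Step 1, we can let $Z$ consist of $\lceil2\log^6q\rceil$ copies of $Z_0$.
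\end{proof}

\section{Trades and the absorber}
\label{sec_abs}

For an ordered basis $b=(b_1,\dots,b_v)$, let $[b]$ be the flag whose $i$-space is $\langle b_1,\dots,b_i\rangle$. For $u\in S_v$ let $bu=(b_{u(1)},\dots,b_{u(v)})$. Let $H\le S_v$ consist of the permutations with $u(i)\equiv i\pmod{m-1}$ for all $i$. It contains the transpositions $t_k=(k\ \ k+m-1)$ for $1\le k\le r$. The \emph{trade} of $b$ is the signed set
$$
\Omega=\sum_{u\in H}\operatorname{sgn}(u)\,[bu].
$$
We call $[b]$ its \emph{start} and $[bt_k]$ its \emph{$k$-th neighbor}. A \emph{random trade at $z$} is obtained by choosing $b$ uniformly subject to $[b]=z$.

\begin{Lemma}
\label{lem_trade}
A small residue contains at most one flag of a trade. A $J_k$-residue that meets the trade contains exactly two of its flags, and these have the form $[bu]$ and $[but_k]$. In particular, $\partial\Omega=0$.
\end{Lemma}
\begin{proof}
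The flags $[bu]$ and $[buu']$ differ in dimension $i$ iff $u'$ does not preserve $\{1,\dots,i\}$. Let $k$ be the smallest point moved by $u'\in H\setminus\{1\}$. Then $u'(k)\ge k+m-1$, so the flags differ in all dimensions in $J_k$. If they differ nowhere else, then $u'$ moves only points of $\{k,\dots,k+m-1\}$. The congruence condition then forces $u'=t_k$.
\end{proof}

\begin{Lemma}
\label{lem_mix}
Consider the random walk on a $J_k$-residue that moves from $z$ to the $k$-th neighbor of a random trade at $z$. There is an $n_0=O(1)$ such that all transition probabilities for $n\ge n_0$ steps lie between $1/(2\Delta)$ and $2/\Delta$.
\end{Lemma}
\begin{proof}
Identify the residue with the set of flags of $\F_q^m$. A step leads to a uniformly random flag in relative position $(1\ m)$. The walk is symmetric, so the uniform distribution is stationary. A gallery of a given reduced type is determined by its ends. Hence a step is a sequence of elementary steps along the reduced word $s_1\cdots s_{m-1}\cdots s_1$, where $s_i$ replaces the $i$-space by one of the $q$ other choices at random.

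Suppose the current position relative to the initial flag is $u$. Then $s_i$ leads to $us_i$ if this element is longer, and otherwise stays at $u$ with probability $1-1/q$. So after $\binom m2$ steps we are at the longest element with probability $1-O(1/q)$. By symmetry, the $q^{\binom m2}=(1-O(1/q))\Delta$ flags in that position are equally likely. The total variation distance from the uniform distribution is therefore $O(1/q)$, for every initial flag. After $\binom m2+1$ repetitions it is $O\big(q^{-\binom m2-1}\big)=o(1/\Delta)$.
\end{proof}

We use two kinds of random \emph{gadgets}. Each has given flags as \emph{roots} and comes with a list of \emph{new} residues.

\begin{Definition}
A \emph{split} with root $z$ is a random trade at $z$. Its list consists of the residues that meet the trade and do not contain $z$.

Let $z$ be a flag, let $p_k$ lie in the $J_k$-residue of $z$ for $1\le k\le r$, and put $n=3n_0$. A \emph{star} with roots $z,p_1,\dots,p_r$ is formed as follows. Take a random trade $\Omega_0$ at $z$, with $k$-th neighbors $c_{k,0}$. For each $k$ and for $i=1,\dots,n$, take a random trade $\Omega_{k,i}$ at $c_{k,i-1}$, and let $c_{k,i}$ be its $k$-th neighbor. Condition on $c_{k,n}=p_k$ for all $k$. Under each trade we list the residues that meet it and do not contain its start. Under $\Omega_{k,n}$ we also omit those containing $p_k$.

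An outcome of a gadget is \emph{proper} if the entries of its list are pairwise distinct and contain no root.
\end{Definition}

Every residue that meets a trade of a gadget is new or contains a root. An \emph{invariant kernel} is a stochastic matrix $P$ on $\cF$ with $P(gz,gz')=P(z,z')$ for all $g\in G$.

\begin{Lemma}
\label{lem_gadget}
\leavevmode
\begin{itemize}
\item[(1)] The distribution of each flag of a gadget is bounded pointwise by $4^rP(z',\cdot)$, for some root $z'$ and some invariant kernel $P$.
\item[(2)] A gadget is proper with probability $1-O(1/q)$.
\item[(3)] The sum of the trades of a proper star has the form $\gamma=z-\sum_kp_k+\gamma^+-\gamma^-$ with $\gamma^\pm\ge0$. Each residue meeting $\gamma^-$ is new and contains only one member of $\gamma^-$. Each small residue meeting $\gamma^++\gamma^-$ is new and contains only one member of $\gamma^++\gamma^-$.
\end{itemize}
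\end{Lemma}
\begin{proof}
For a split, (1) and (2) are clear, so consider a star. Every flag equals $[b]$ for the same number of bases. Thus a trade can equally well be generated backwards from its $k$-th neighbor, by choosing $b$ uniformly with $[bt_k]$ prescribed.

From each chain $\Omega_{k,1},\dots,\Omega_{k,n}$ delete one of its three consecutive blocks of length $n_0$. We compare the distribution of the remaining trades with the following unconditioned one. Generate $\Omega_0$ and the trades before the gaps forwards from $z$, and generate the trades after the $k$-th gap backwards from $p_k$. The ratio of the two distributions is the product of the probabilities of crossing the gaps, divided by the probability of the conditioning event. By Lemma~\ref{lem_mix} it is at most $(2/\Delta)^r(2\Delta)^r=4^r$. In the unconditioned distribution each flag arises from a root by an invariant kernel. The gaps can be chosen to avoid any two given trades, so (1) follows.

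For (2), consider one or two entries of the list, choose the gaps to avoid the trades under which they are listed, and work in the unconditioned distribution. Assign each entry to the trade under which it is listed, with one exception. After a gap, an entry that is listed under $\Omega_{k,i}$ and contains $c_{k,i}$ is assigned to $\Omega_{k,i+1}$. Such an entry has $i<n$ and type different from $J_k$, so it does not contain $c_{k,i+1}$. Now no entry contains the flag from which its assigned trade is generated, and entries assigned to the same trade are distinct. Given the earlier trades, an entry is therefore uniformly distributed on a fan. So it equals an earlier entry, or contains a given root, with probability at most $1/q$. A union bound gives (2).

For (3), each $c_{k,i}$ with $i<n$ is negative in one trade and positive in the next, so it cancels. Let $\gamma^+$ and $\gamma^-$ consist of the remaining positive and negative terms other than the roots. Let $R$ be a residue of a member $y$ of $\gamma^-$. By Lemma~\ref{lem_trade}, $y$ is the only negative flag of its trade in $R$. If $R$ does not contain the start of that trade, then $R$ is listed under it. Otherwise the trade is some $\Omega_{k,i}$, since all neighbors in $\Omega_0$ have cancelled, and the type of $R$ is not $J_k$. Then $R$ is listed under the preceding trade, where its only negative flag is the cancelled flag $c_{k,i-1}$. So different pairs $(y,R)$ correspond to different entries of the list. Finally, a small residue of a member of $\gamma^\pm$ contains no other flag of the same trade, and so it is listed under that trade. Properness now gives (3).
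\end{proof}

\begin{Lemma}
\label{lem_embed}
Let $2\rho\le\theta=o(1)$, and let $Z$ be a $\theta$-thin multiset of flags. Consider a family of gadgets in which each flag occurs as a root at most as often as it occurs in $Z$. Then there are proper outcomes such that all new residues of all gadgets are distinct, lie outside $X$, and do not meet $Z$. Moreover, the multiset $Z'$ of the flags of all their trades is $O(\theta)$-thin.
\end{Lemma}
\begin{proof}
Choose the outcomes one at a time. Condition each on being proper and having no new residue that lies in $X$, meets $Z$, or was new earlier. Abort if the set of new residues ceases to be $C_1\theta$-thin, where $C_1$ is a large constant. By Lemma~\ref{lem_gadget}(1), an entry of the list contains no root and lies in a given $\theta'$-thin set with probability at most $4^r\theta'$. Together with Lemma~\ref{lem_gadget}(2), this shows that each conditioning event has probability at least $\frac12$. So the conditioning at most doubles probabilities.

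Fix a residue $R$, and let $T$ be $R$ or a sphere around $R$. An invariant kernel $P$ is doubly stochastic, and $P(z,T)$ is constant as $z$ runs through a sphere $S$ around $R$. Hence $P(z,T)\le|T|/|S|$ for $z\in S$. The sum of these bounds over the members of $Z$ outside $R$ is
$$
\sum_SZ(S)\frac{|T|}{|S|}\le v!\,\theta\,\frac{|T|}{|R|}.
$$
Taking $T=R$, the conditional probabilities that $R$ becomes new sum to $O(\theta)$ over the whole process. If $T$ is a sphere, then the conditional expectations of the contributions to $Z'(T)$ sum to $O(\theta c(T)+Z(R))=O(\theta c(T))$. These constants do not depend on $C_1$. By \eqref{eq_chernoff}, whp the process does not abort and $Z'(T)=O(\theta c(T))$ for all spheres $T$. Every residue meeting a gadget is new for it or contains one of its roots. So the set of residues meeting $Z'$ is $O(\theta)$-thin, and $Z'(R)=O(1+Z(R))=O(\theta q)$.
\end{proof}

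\begin{Proposition}
\label{prop_abs}
There is an $o(1)$-thin set $Y$ of residues, disjoint from $X$, with the following property. For every leftover $L$ there is a code $\cC_L$ with Hamming distance at least $m$ such that $\partial\cC_L=\mathbf 1_{Y\cap\cL}+L$ and all small residues meeting $\cC_L$ belong to $Y$. In particular, $\mathbf 1_{Y\cap\cL}$ is admissible.
\end{Proposition}
\begin{proof}
Take $Z$ from Proposition~\ref{prop_gen}, and treat repeated members as distinct objects. Apply Lemma~\ref{lem_embed} to one split $\Omega_g$ for each member $g$ of $Z$. Let $p_k(g)$ be the $k$-th neighbor of $\Omega_g$, and let $Z_1\supseteq Z$ be the multiset of all flags of these splits.

Next consider all tuples $(z,g_1,\dots,g_r)$ of members of $Z$ in which $g_k$ lies in the $J_k$-residue of $z$. For each of them we take a star with roots $z,p_1(g_1),\dots,p_r(g_r)$. Each member of $Z_1$ is used as a root at most $\lambda^r$ times. So we can apply Lemma~\ref{lem_embed} to $\lceil\lambda^r\rceil$ copies of $Z_1$, with $\theta=O(\lambda^{r+1}\rho)=o(1)$.

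Let $A$ consist of the positive flags of the splits other than their roots, together with the parts $\gamma^-$ of all stars. By Lemmas~\ref{lem_trade} and~\ref{lem_gadget}(3), every residue meeting $A$ is new and meets $A$ exactly once. Let $Y$ consist of the large residues meeting $A$ and all new small residues from both rounds. Then $Y$ is $o(1)$-thin and disjoint from $X$, and $\partial A=\mathbf 1_{Y\cap\cL}$.

Let $L=\partial(Z^+-Z^-)$ be a leftover. As $L\ge0$, for each large residue we can choose an injection from its members in $Z^-$ to its members in $Z^+$. This assigns to each $z\in Z^-$ a tuple $(g_1,\dots,g_r)$, and hence a star, whose sum we call $\gamma_z$. Put
$$
x=A+\sum_{g\in Z^+}(g-\Omega_g)+\sum_{z\in Z^-}(\gamma_z-z).
$$
Then $\partial x=\partial A+L$. The negative terms of the $g-\Omega_g$ and the terms $-\gamma_z^-$ cancel against distinct members of $A$. Each remaining negative term has the form $-p_k(g)$ with $g\in Z^+$. By injectivity it occurs at most once, and it cancels against the term $p_k(g)$ of $g-\Omega_g$. So $x$ is a nonnegative integer vector with $\partial x\le\mathbf 1$, i.e., a set $\cC_L$ meeting each large residue at most once.

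Every flag of $\cC_L$ is a non-root flag of a split or belongs to some $\gamma^\pm$. The small residues of these flags are new and pairwise distinct.
\end{proof}

\section{Proof of the main theorem}
\label{sec_proof}

Let $\beta=1/(5m^2)$, take $\alpha$ from Theorem~\ref{thm_nibble}, and put $\varepsilon=\min\{\alpha,\frac14\}/h$. Choose $X$ and $Y$ as above and let $\cA=\cL\setminus(X\cup Y)$. Call a flag \emph{usable} if none of its residues lies in $X\cup Y$.

\begin{Lemma}
\label{lem_boost}
There is an $f\in\RR^\cF$ that equals $(1+o(1))/\Delta$ on the usable flags and zero elsewhere, and satisfies $|(\partial f)(R)-1|\le4q^{-1/3}$ for all $R\in\cA$.
\end{Lemma}
\begin{proof}
In each $R\in\cA$ only a proportion $o(1)$ of the flags is unusable. For $X$ this is Lemma~\ref{lem_reserve}(1). For $Y$, fix $z\in R$ and a type other than that of $R$. The residues of this type that meet $R$ do so in equally many flags, and there are at least $q$ of them. Apart from the one through $z$, they form a union of fans at $z$. So the claim follows from the thinness of $Y$.

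Let $f_0$ equal $(1-\rho)^{1-h}/\Delta$ on the free flags and zero elsewhere. The vector $b=\partial f_0-\mathbf 1_{Y\cap\cL}$ is admissible, and $\|b-\mathbf 1_\cA\|_\infty\le2q^{-1/3}$ by Lemma~\ref{lem_reserve}(1). Let $\bar\sigma$ be the average of the maps $\sigma_E$. By \eqref{eq_kappa} we have $\|\bar\sigma L\|_\infty=O(\|L\|_\infty/\Delta)$.

Let $f_1$ be the restriction of $f_0$ to the usable flags. Given $f_i$, put $L_i=b-\partial f_i$, and obtain $f_{i+1}$ by adding to $f_i$ the restriction of $\bar\sigma L_i$ to the usable flags. Then $\|L_1\|_\infty=o(1)$. Outside $\cA$ we always have $L_i=b$. Since $\partial\bar\sigma L_i=L_i$, the value $L_{i+1}(R)$ is the sum of $\bar\sigma L_i$ over the unusable flags of $R$. Hence
$$
\|L_{i+1}\|_\infty\le\max\left\{\tfrac12\|L_i\|_\infty,\,2q^{-1/3}\right\}.
$$
Take $f=f_i$ for the first $i$ with $\|L_i\|_\infty\le2q^{-1/3}$. Summing a geometric series gives $\|f-f_1\|_\infty=o(1/\Delta)$.
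\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
View each flag as the set of its $h$ residues, so that matchings are codes with Hamming distance at least $m$. Let $H_1$ have the residues outside $X\cup Y$ as vertices, and include each usable flag $z$ as an edge with probability $\Delta f(z)/2$. Let $H_2$ have vertex set $\cA\cup X$, and include with probability $\frac14$ each spare flag that lies in a member of $\cA$. All choices are independent.

By Chernoff's inequality, Lemma~\ref{lem_boost}, and Lemma~\ref{lem_reserve}(2), the following holds whp. The vertices of $\cA$ have degree $(1\pm q^{-1/4})\Delta/2$ in $H_1$ and at least $\rho^{h-1}\Delta/10$ in $H_2$. The vertices of $X$ have degree at most $\Delta/3$ in $H_2$. In addition, small residues have degree $O(\Delta/q)$, and all codegrees are at most $\Delta/q$ by Lemma~\ref{lem_orbit}.

Put $D=\lceil(1+q^{-1/4})\Delta/2\rceil$. Then $q/2\le D\le q^{m^2}$, so $D^\beta\le q^{1/5}$ and $D^{-\alpha}=o(\rho^{h-1})$. Thus Theorem~\ref{thm_nibble} applies and gives a matching $\cC'$ that covers $\cA$. It meets no member of $Y$. The vector
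$$
L=\mathbf 1-\partial\cC'-\mathbf 1_{Y\cap\cL}
$$
is admissible, has entries in $\{0,1\}$, and is supported on $X_1$. So it is a leftover. By Proposition~\ref{prop_abs}, the code $\cC'\cup\cC_L$ meets every large residue exactly once and every small residue at most once. It has $[v]!/[m]!$ elements, which matches Proposition~\ref{prop_upper}.
\end{proof}

\section{Singer orbits and small parameters}
\label{sec_small}

Two flags with the same point have Grassmann distance at most $\lfloor(v-1)^2/4\rfloor$. Hence $A_q^f(v,d)\le[v]$ for all larger $d$, see \cite{Kurz}. To attain this bound we identify $\F_q^v$ with $\F_{q^v}$ and look for a flag $z$ with $\dG(z,\mu z)\ge d$ for all $\mu\in\F_{q^v}\setminus\F_q$.

\begin{proof}[Proof of Theorem~\ref{thm_singer}]
For $q\ge3$, Roth, Raviv, and Tamo \cite[Section III and Lemma 34]{RRT} constructed an $n$-dimensional Sidon space in $\F_{q^{2n}}$, i.e., an $n$-space $U$ with $\dim(U\cap\mu U)\le1$ for all $\mu\notin\F_q$. Let $\perp$ refer to the trace form. Choose flags $A_1<\dots<A_n=U$ and $B_1<\dots<B_n=U^\perp$ uniformly and independently, and put $z=(A_1,\dots,A_n,B_{n-1}^\perp,\dots,B_1^\perp)$. From $(\mu W)^\perp=\mu^{-1}W^\perp$ we get $\dim(U^\perp\cap\mu U^\perp)=\dim(U\cap\mu U)$ and
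$$
\dG(z,\mu z)=n^2-\sum_{i=1}^n\dim(A_i\cap\mu A_i)-\sum_{i=1}^{n-1}\dim(B_i\cap\mu B_i).
$$

If $U\cap\mu U=0$, the distance is $n^2$. Otherwise write $U\cap\mu U=\langle\mu x\rangle$ and $U^\perp\cap\mu U^\perp=\langle\mu x'\rangle$. Consider the lines $\ell=\langle x,\mu x\rangle\le U$ and $\ell'=\langle x',\mu x'\rangle\le U^\perp$. A quotient of two independent vectors of $\ell$ is also such a quotient for $\ell'=(x'/x)\ell$. So $\ell'$ depends only on $\ell$.

We have $A_i\cap\mu A_i\neq0$ iff $\ell\le A_i$, and likewise for $B_i$ and $\ell'$. Let $a,b\ge2$ be minimal with $\ell\le A_a$ and $\ell'\le B_b$. Then the distance is $n^2-(n-a+1)-(n-b)$, which is at most $n^2-n$ only if $a+b\le n+1$. By a union bound over $\ell$ and $a$, this happens for some $\mu$ with probability at most
$$
\sum_{a=2}^{n-1}\gaussm a2\gaussm{n+1-a}2\Big/\gaussm n2\le\frac{(n-2)q}{(q-1)(q^2-1)}<1.
$$
So some choice of $z$ has an orbit of size $[2n]$ with minimum distance at least $n^2-n+1$.
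\end{proof}

These codes exceed the sphere covering bound by an unbounded power of $q$. Indeed, let $n=c^2$. The relative position $\prod_{i\le n-c}(i\ \ 2n+1-i)$ has Grassmann distance $n^2-n$ and length $\binom{2n}2-\binom{2c}2$. So that bound is only $O(q^{2n-c})$, while $[2n]>q^{2n-1}$.

Kurz conjectured that the Singer-invariant optimal codes he found for $q=2$ have counterparts for all $q$. The following confirms one case.

\begin{Proposition}
\label{prop_55}
For every $q$ we have $A_q^f(5,5)=[5]$, attained by an orbit of a Singer group.
\end{Proposition}
\begin{proof}
Take $\omega\in\F_{q^5}\setminus\F_q$ and any flag with $W_2=\langle1,\omega\rangle$ and $W_3=\langle1,\omega,\omega^3\rangle$. No $\mu\notin\F_q$ fixes a nontrivial proper subspace, so each of the four dimensions contributes at least $1$ to the distance. If $W_2$ contributes only $1$, then $\mu=x/y$ with $\langle x,y\rangle=W_2$. In this case $y(W_3+\mu W_3)=W_3+\omega W_3=\F_{q^5}$, so $W_3$ contributes $2$.
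\end{proof}

Together with the values from \cite{Kurz}, this determines $A_q^f(v,d)$ for $v\le5$ and large $q$ in all cases but one, see Table~\ref{table_small}.

\begin{table}[htp]
\begin{center}
\begin{tabular}{ccccccc}
\hline
$v/d$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
3 & $[3]!$ & $[3]$\\
4 & $[4]!$ & $[3][4]^{\,*}$ & $[4]$ & $q^2+1$\\
5 & $[5]!$ & $[3][4][5]^{\,*}$ & $[4][5]^{\,*}$ & $\le(q^2+1)[5]$ & $[5]^{\,*}$ & $q^3+1$\\
\hline
\end{tabular}
\caption{$A_q^f(v,d)$ for large $q$. Entries marked $*$ are proved here.}
\label{table_small}
\end{center}
\end{table}

\section{Conclusion and future research}
\label{sec_conclusion}

Over large fields, the packing problem for full flags is now solved exactly for every Hamming distance and for Grassmann distance at most $3$. We have not determined $A_q^f(v,d)$ for general $d\ge4$, nor decided the conjecture of \cite{Kurz} on its leading term. Already for $d=4$, a code meeting Kurz's bound has density about $q^{-4}$, whereas each flag conflicts with about $q^5$ others. The nibble does not reach this density, so further algebraic structure seems to be needed. The smallest open case is $A_q^f(5,4)$.

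Our proof is probabilistic and gives no practical value of $q_0(v)$. Explicit codes with efficient encoders would be of interest. For $d=3$ the threshold must grow with $v$, but for $d=2$ we know no pair $(v,q)$ for which the bound is not attained. The first undecided instance is whether $A_2^f(5,2)=3255$. Finally, the proof of Lemma~\ref{lem_cone} uses only the gate property of buildings, while our trades are specific to full flags in a vector space. Finding such trades for partial flags and for polar spaces would be the main step towards extending Theorem~\ref{thm_main}.

\end{document}
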